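\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tE}{\mathfrak{t}E}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercoro}{Corollary}
\newenvironment{customcoro}[1]
  {\renewcommand\theinnercoro{#1}\innercoro}{\endinnercoro}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\title{\Large\bf An elementary proof of rigidity for vertical tangent
bundles with nonpositively curved fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bustamante, Farrell and Jiang showed that if a smooth bundle with closed
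nonpositively curved fiber $M^n$, $n\neq 3$, is fiber homotopically trivial,
then its vertical tangent bundle is a topologically trivial $TM$-bundle. We
prove this by deforming the transition functions to the identity with three
explicit formulas. The proof uses no controlled topology, microbundles or
surface theory. It works in every dimension, including $3$, and over every
paracompact Hausdorff base.
\end{abstract}

\section{Introduction and statement of results}

This note concerns smooth bundles whose fiber is a closed manifold of
nonpositive sectional curvature. Its purpose is to derive the rigidity theorem
of Bustamante, Farrell and Jiang \cite[Theorem A]{BFJ} from two textbook facts:
the Cartan--Hadamard theorem and the homotopy invariance of fiber bundles.

Farrell and Gogolev \cite{FG} obtained an earlier rigidity theorem, for the
vertical sphere bundle, when the fibers carry a continuous family of negatively
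curved metrics. No such family is assumed in \cite{BFJ}, and the proof given
there depends on the dimension $n$ of the fiber. For $n\geq 4$ it twice applies
a theorem of Ferry and Weinberger \cite[Corollary 2.7]{FW} from controlled
topology, which turns bundle maps with small point inverses into bundle
isomorphisms. It then applies the Kister--Mazur theorem on microbundles
\cite{Kis64}. For $n=2$ it uses the homotopy types of the diffeomorphism groups
of surfaces \cite{EE}. The case $n=3$ is left as a question. Later,
Hebestreit, Land, L\"uck and Randal-Williams \cite{HLLRW} extended the results
of \cite{BFJ} on characteristic classes to many more aspherical fibers. They
work with the stable vertical tangent bundle and use the block Borel
conjecture. None of these theorems enters our proof of the rigidity theorem.

We fix some terminology. Throughout, $M$ is a closed connected smooth
$n$-manifold and $B$ is a paracompact Hausdorff space, for instance a finite
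simplicial complex. A \textit{smooth bundle} $M\to E\xrightarrow{q}B$ is a
fiber bundle with structure group $\Diff(M)$, and we write $M_b=q^{-1}(b)$. A
\textit{homotopy trivialization} is a continuous map $\Phi:E\to M$ all of whose
restrictions $\Phi_b:M_b\to M$ are homotopy equivalences. If one exists, the
bundle is \textit{fiber homotopically trivial}. The \textit{vertical tangent
bundle} $\tE=\bigcup_b TM_b$ is the $TM$-bundle over $B$ whose transition
functions are the differentials of those of $E$. It is also a vector bundle
over $E$.

\begin{customthm}{A}\label{thmA}
Suppose that $M$ admits a Riemannian metric of nonpositive sectional curvature
and that the smooth bundle $M\to E\to B$ is fiber homotopically trivial. Then
$\tE$ is homeomorphic over $B$ to $B\times TM$. In particular, some continuous
map $\Psi:\tE\to TM$ carries every $TM_b$ homeomorphically onto $TM$.
\end{customthm}

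For $n\neq 3$ and $B$ a finite simplicial complex, this is
\cite[Theorem A]{BFJ}.

Here is why no approximation theorem is needed. Let $X$ be the universal cover
of $M$ and $\Gamma$ its deck group, so that $TM=(X\times X)/\Gamma$. Fiber
homotopy triviality lets us lift the transition functions of $E$ to
diffeomorphisms $g$ of $X$ that commute with $\Gamma$. Thus the charts of $E$
already provide homeomorphisms at bounded distance from the identity. Zooming
in deforms such a $g$ to its differential, and zooming out deforms it to the
identity. Both deformations respect composition. This gives a path of cocycles
\[
dg\ \rightsquigarrow\ (g,g)\ \rightsquigarrow\ (g,\id)\ \rightsquigarrow\
(\id,\id).
\]

\begin{rmk}
The ingredients are old. Zooming in is the usual linearization of a
diffeomorphism \cite[\S 6]{Mil}. Zooming out is the Alexander trick \cite{Ale},
in the form used by Kister for bounded homeomorphisms of $\R^n$
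\cite[Theorem 1]{Kis59}. For bounded homeomorphisms over Hadamard manifolds see
Hughes, Taylor and Williams \cite{HTW}. The use of $(X\times X)/\Gamma$ and of
nonpositive curvature in problems of this kind goes back to Farrell and Hsiang
\cite{FH} and to \cite{FW}. The bundles defined by $(g,g)$ and $(g,\id)$ are
the intermediate bundles $\tau E$ and
$\widetilde E\times_\Gamma\widetilde M$ of \cite{BFJ}. What we add is that all
three comparisons can be made by rescaling the transition functions.
\end{rmk}

The first two deformations also compare $\tE$ with $\Phi^*TM$ as bundles over
$E$. We write $\cong_{\mathrm{top}}$ for isomorphism of \textit{topological
$\R^n$-bundles}, that is, for the existence of a homeomorphism of total spaces
covering the identity of the base.

\begin{customthm}{B}\label{thmB}
Let $M\to E\to B$ be as in Theorem \ref{thmA}, with $B$ connected. Let $\Phi$
be a homotopy trivialization such that
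$TM_b\cong_{\mathrm{top}}\Phi_b^*TM$ for one $b\in B$. Such a $\Phi$ always
exists, and it satisfies $\tE\cong_{\mathrm{top}}\Phi^*TM$.
\end{customthm}

\begin{rmk}\label{rmkB}
In \cite[Theorem B]{BFJ} there is no hypothesis on $\Phi_b$. The hypothesis is
in fact always satisfied, so that statement follows from Theorem \ref{thmB}.
For $n\geq4$, however, this rests on the theorem of Ferry and Weinberger for a
single manifold, which we do not reprove (see Remark \ref{rmkFW}). It is not
used for Theorem \ref{thmA}, for Theorem \ref{thmB} as stated here, or for the
next corollary.
\end{rmk}

For an oriented smooth bundle and $c\in H^m(BSO(n);\Q)$, the
\textit{tautological class} $\tau_c(E)\in H^{m-n}(B;\Q)$ is the integral of
$c(\tE)\in H^m(E;\Q)$ along the fiber. We recover the vanishing theorem
\cite[Corollary B.1]{BFJ} in full.

\begin{customcoro}{B.1}\label{corB}
If the bundle in Theorem \ref{thmA} is oriented and $B$ is a finite simplicial
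complex, then $\tau_c(E)=0$ whenever $c\in H^m(BSO(n);\Q)$ and $m>n$.
\end{customcoro}

Section \ref{secA} contains the whole proof of Theorem \ref{thmA}. Theorem
\ref{thmB} and Corollary \ref{corB} are deduced in Section \ref{secB}.

\section{Topological triviality of the vertical tangent bundle}\label{secA}

Give $M$ a nonpositively curved metric and lift it to the universal cover $X$.
The deck group $\Gamma$ acts on $X$ by isometries. We quote two classical
results.

\begin{lemma}[{Cartan--Hadamard; \cite[Ch.~I, \S 13]{Hel}}]\label{CH}
The map $TX\to X\times X$ sending $v\in T_pX$ to $(p,\exp_pv)$ is a
diffeomorphism. The maps $\log_p=\exp_p^{-1}:X\to T_pX$ satisfy
$|\log_py-\log_pz|\leq d(y,z)$.
\end{lemma}

\begin{lemma}[{Homotopy invariance; \cite[\S 11]{Ste},
\cite[Ch.~4, \S 9]{Hus}}]\label{HI}
Let $Z$ be paracompact Hausdorff and let $W\to Z\times[0,1]$ be a locally
trivial bundle with fiber a manifold. Then its restrictions $W|_0$ and $W|_1$
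to the two ends are homeomorphic over $Z$.
\end{lemma}

The diffeomorphism in Lemma \ref{CH} is equivariant for the diagonal action of
$\Gamma$. We use it to identify
\[
TM=(X\times X)/\Gamma .
\]
The orbit of $(x,y)$ is written $[x,y]$, and the projection $TM\to M$ is
$[x,y]\mapsto\Gamma x$.

Let $G$ be the group of diffeomorphisms of $X$ that commute with every element
of $\Gamma$, with the topology of $C^1$ convergence on compact sets. Our first
step is to lift the transition functions of $E$ to $G$. Call a homotopy
trivialization $\Phi$ \textit{normalized} if every $\Phi_b$ is homotopic to a
diffeomorphism.

\begin{lemma}\label{charts}
Let $\Phi:E\to M$ be a homotopy trivialization.
\begin{itemize}
\item[(a)] $B$ is a disjoint union of open sets, over each of which
$\kappa\circ\Phi$ is normalized for some homotopy equivalence $\kappa:M\to M$.
In particular, $E$ has a normalized homotopy trivialization.
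\item[(b)] If $\Phi$ is normalized, there are an open cover $\{U_i\}$ of $B$,
continuous maps $g_{ij}:U_i\cap U_j\to G$, and continuous $\Gamma$-equivariant
maps $f_i:U_i\times X\to X$ with
\begin{equation}\label{cocycle}
g_{ij}(b)\,g_{jk}(b)=g_{ik}(b),\qquad f_i\bigl(b,g_{ij}(b)x\bigr)=f_j(b,x).
\end{equation}
Modulo $\Gamma$, the $g_{ij}$ are the transition functions of an atlas of $E$,
and $f_i$ is the expression of $\Phi$ in the $i$-th chart.
\end{itemize}
\end{lemma}

\begin{proof}
Each $a\in B$ has a neighborhood $U$ with a bundle chart
$q^{-1}(U)\cong U\times M_a$ in which
\begin{equation}\label{local}
\Phi|_{q^{-1}(U)}\ \text{ is homotopic to }\ (b,z)\mapsto\Phi_a(z).
\end{equation}
Indeed, take a chart that is the identity over $a$. Since $M_a$ is compact, for
small $U$ the two maps are everywhere closer than the injectivity radius of
$M$, and shortest geodesics give the homotopy.

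(a) Call $a,b\in B$ equivalent if $\Phi_b\simeq\Phi_a\circ h$ for some
diffeomorphism $h:M_b\to M_a$. The equivalence classes are open by
\eqref{local}. For the class of $a$, let $\kappa$ be a homotopy inverse of
$\Phi_a$ followed by any diffeomorphism $\phi:M_a\to M$. Then
$\kappa\circ\Phi_b\simeq\phi\circ h$ for each $b$ in that class.

(b) By \eqref{local}, $E$ has an atlas of charts
$(q,\phi_i):q^{-1}(U_i)\to U_i\times M$ with $\phi_i$ homotopic to
$\Phi|_{q^{-1}(U_i)}$. Let $\widetilde E\to E$ be the pullback of the
$\Gamma$-covering $X\to M$ along $\Phi$, and let
$\widetilde\Phi:\widetilde E\to X$ be the canonical equivariant map. Lift the
homotopy from $\Phi$ to $\phi_i$, starting at $\widetilde\Phi$. It ends at a
map $\widetilde\phi_i:\widetilde E|_{U_i}\to X$, which is equivariant by
uniqueness of lifts. The resulting map $\widetilde E|_{U_i}\to U_i\times X$ is
a map of $\Gamma$-coverings over the homeomorphism $(q,\phi_i)$, so it is a
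homeomorphism. Let $g_{ij}$ be the transition functions of these charts of
$\widetilde E$, and let $f_i$ be $\widetilde\Phi$ read in the $i$-th chart.
Then \eqref{cocycle} holds. The $g_{ij}$ are continuous equivariant lifts of
the transition functions of $E$, so they are continuous maps into $G$.
\end{proof}

Next we define the two rescalings. For $p\in X$ and $t>0$, let
$\delta_p^t(y)=\exp_p(t\log_py)$ be the dilation with center $p$ and ratio $t$.
Its inverse is $\delta_p^{1/t}$. For $g\in G$ and $0<t\leq 1$ put
\begin{align*}
D_p^t(g)&=\delta_{gp}^{1/t}\circ g\circ\delta_p^{t},
 & D_p^0(g)&=\exp_{gp}\circ\, dg_p\circ\log_p,\\
A_p^t(g)&=\delta_{p}^{t}\circ g\circ\delta_p^{1/t},
 & A_p^0(g)&=\id_X .
\end{align*}
Thus $D_p^1(g)=A_p^1(g)=g$ and $D^t_p(\id)=A^t_p(\id)=\id$. For all
$t\in[0,1]$, $g,h\in G$ and $\gamma\in\Gamma$ we have
\begin{align}
D_p^t(gh)&=D_{hp}^t(g)\,D_p^t(h), & A_p^t(gh)&=A_p^t(g)\,A_p^t(h),
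\label{mult}\\
D_{\gamma p}^t(g)\,\gamma&=\gamma\,D_p^t(g), &
A_{\gamma p}^t(g)\,\gamma&=\gamma\,A_p^t(g).\label{equiv}
\end{align}
In \eqref{mult} the middle dilations cancel, and for $D^0$ it is the chain
rule. Equation \eqref{equiv} holds because $\gamma$ is an isometry commuting
with $g$.

\begin{lemma}\label{cont}
The points $D_p^t(g)y$ and $A_p^t(g)y$ depend continuously on
$(g,p,y,t)\in G\times X\times X\times[0,1]$.
\end{lemma}

\begin{proof}
The map $F=\log_{gp}\circ\,g\circ\exp_p:T_pX\to T_{gp}X$ has $F(0)=0$ and
$dF_0=dg_p$. For $v=\log_py$ and $t>0$,
\[
\log_{gp}\bigl(D_p^t(g)y\bigr)=\frac{F(tv)}{t}=\int_0^1dF_{stv}(v)\,ds .
\]
The two outer expressions also agree at $t=0$, and the integral is continuous
in $(g,p,y,t)$. This settles $D$.

For $A$ only the points with $t=0$ need attention. Put
$\|g\|=\sup_{z\in X}d(gz,z)$. The function $z\mapsto d(gz,z)$ is
$\Gamma$-invariant, so the supremum may be taken over a fixed compact set that
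maps onto $M$. Hence $\|g\|$ is finite and continuous in $g$. For $t>0$ and
$z=\delta_p^{1/t}(y)$, Lemma \ref{CH} gives
\[
\bigl|\log_p\bigl(A_p^t(g)y\bigr)-\log_py\bigr|
= t\,\bigl|\log_p(gz)-\log_pz\bigr|\leq t\,d(gz,z)\leq t\,\|g\| .
\]
For $t=0$ the left side is zero. So if $(g,p,y,t)\to(g_0,p_0,y_0,0)$, then
$\log_p(A_p^t(g)y)\to\log_{p_0}y_0$ in $TX$, and therefore $A_p^t(g)y\to y_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmA}}]
Choose a normalized homotopy trivialization, and take $U_i$, $g_{ij}$, $f_i$
from Lemma \ref{charts}. For $b\in U_i\cap U_j$ and $t\in[0,1]$, write
$g=g_{ij}(b)$ and define three self-maps of $TM=(X\times X)/\Gamma$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
 & t=0 & t=1\\ \hline
c^1_{ij}(b,t)[x,y]=\bigl[gx,\ D_x^t(g)y\bigr] & dg & [gx,gy]\\
c^2_{ij}(b,t)[x,y]=\bigl[gx,\ A_{f_j(b,x)}^{1-t}(g)y\bigr] & [gx,gy] & [gx,y]\\
c^3_{ij}(b,t)[x,y]=\bigl[A_y^{1-t}(g)x,\ y\bigr] & [gx,y] & [x,y]
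\end{array}
\]
Here $dg$ stands for $[x,\exp_xv]\mapsto[gx,\exp_{gx}(dg_xv)]$, which is the
transition function of $\tE$.

These maps are well defined by \eqref{equiv} and the equivariance of $f_j$.
They are jointly continuous in $(b,t,[x,y])$ by Lemma \ref{cont}. Each family
satisfies $c_{ii}=\id$ and $c_{ij}c_{jk}=c_{ik}$. For $c^1$ and $c^3$ this is
immediate from \eqref{cocycle} and \eqref{mult}. For $c^2$, put $h=g_{jk}(b)$.
By \eqref{cocycle}, the two centers $f_j(b,hx)$ and $f_k(b,x)$ are the same
point $p$, so
\[
c^2_{ij}c^2_{jk}[x,y]=\bigl[ghx,\ A_p^{1-t}(g)A_p^{1-t}(h)y\bigr]
=\bigl[ghx,\ A_p^{1-t}(gh)y\bigr]=c^2_{ik}[x,y].
\]
In particular, in each family $c_{ij}$ has the jointly continuous inverse
$c_{ji}$.

The three families are therefore the transition functions of locally trivial
$TM$-bundles $W^1,W^2,W^3$ over $B\times[0,1]$, relative to the cover
$\{U_i\times[0,1]\}$. The table and Lemma \ref{HI} give homeomorphisms over $B$
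\[
\tE=W^1|_0\cong W^1|_1=W^2|_0\cong W^2|_1=W^3|_0\cong W^3|_1=B\times TM .
\]
Composing with the projection to $TM$ gives $\Psi$.
\end{proof}

\begin{rmk}
Connectedness of $M$ is no restriction in Theorem \ref{thmA}. Lemma
\ref{charts}(a) does not use it, and a normalized $\Phi$ splits $E$ into fiber
homotopically trivial $N$-bundles $\Phi^{-1}(N)$, one for each component $N$ of
$M$.
\end{rmk}

\section{Tangentiality and vanishing of tautological classes}\label{secB}

We keep the notation of Section \ref{secA}.

\begin{proof}[\textbf{Proof of Theorem \ref{thmB}}]
A normalized $\Phi$ exists by Lemma \ref{charts}(a). It satisfies the
hypothesis, since $\Phi_b$ is homotopic to a diffeomorphism. We treat this case
first.

In the first coordinate, $c^1_{ij}$ and $c^2_{ij}$ act by $g_{ij}$ for every
$t$. So the projection $[x,y]\mapsto\Gamma x$ makes $W^1$ and $W^2$ into
topological $\R^n$-bundles over $E\times[0,1]$. The space $E$ is paracompact
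Hausdorff, because $B$ is and $M$ is compact. Lemma \ref{HI} with $Z=E$ gives
\[
\tE=W^1|_0\cong_{\mathrm{top}}W^1|_1=W^2|_0\cong_{\mathrm{top}}W^2|_1
=(\widetilde E\times X)/\Gamma .
\]
Now $TM=(X\times X)/\Gamma$ is the $X$-bundle associated with the covering
$X\to M$, and $\widetilde E$ is the pullback of that covering along $\Phi$.
Hence $(\widetilde E\times X)/\Gamma=\Phi^*TM$, as required.

Let $\Phi$ now be any homotopy trivialization satisfying the hypothesis. As $B$
is connected, Lemma \ref{charts}(a) gives a single $\kappa$ such that
$\kappa\circ\Phi$ is normalized. Thus
$\tE\cong_{\mathrm{top}}\Phi^*\kappa^*TM$. On the fiber $M_b$ we get
\[
\Phi_b^*\kappa^*TM\cong_{\mathrm{top}}TM_b\cong_{\mathrm{top}}\Phi_b^*TM .
\]
Pulling back along a homotopy inverse of $\Phi_b$ shows that
$\kappa^*TM\cong_{\mathrm{top}}TM$. Therefore
$\tE\cong_{\mathrm{top}}\Phi^*TM$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{corB}}]
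This deduction is the one in \cite{BFJ}. We may assume that $B$ is connected,
and that $c$ is a monomial in the Pontrjagin and Euler classes, since such
monomials span $H^*(BSO(n);\Q)$. The rational Pontrjagin classes of a vector
bundle depend only on the underlying topological $\R^n$-bundle (Novikov's
theorem; see \cite{KS}). So does the Euler class, up to sign. With $\Phi$ as in
Theorem \ref{thmB} we obtain $c(\tE)=\pm\Phi^*c(TM)$. This class vanishes
because $H^m(M;\Q)=0$ for $m>n$, and hence $\tau_c(E)=0$.
\end{proof}

\begin{rmk}\label{rmkFW}
We justify the claim in Remark \ref{rmkB} that every homotopy trivialization
satisfies the hypothesis of Theorem \ref{thmB}. Ferry and Weinberger \cite{FW}
prove that if $f:N\to M$ is a homotopy equivalence of closed $n$-manifolds,
with $n\geq4$ and $M$ nonpositively curved, then
$TN\cong_{\mathrm{top}}f^*TM$. For $n=3$, a rank $3$ vector bundle over a
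$3$-complex is determined by $w_1$ and $w_2$, because $\pi_3BO(3)=0$. By Wu's
formula, a homotopy equivalence of closed manifolds preserves these classes of
the tangent bundle. For $n\leq2$, every homotopy equivalence of closed
$n$-manifolds is homotopic to a diffeomorphism.
\end{rmk}

\end{document}
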